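\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\mathbf f}
\newcommand{\va}{\mathbf a}
\newcommand{\cT}{\mathcal T}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Friendly measures and non-ergodic interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minsky and Weiss asked which properties of a measure on the space of interval exchanges force almost every exchange to be uniquely ergodic. For the corresponding question in Diophantine approximation it suffices that the measure be friendly in the sense of Kleinbock, Lindenstrauss and Weiss. We show that for interval exchanges it does not. For infinitely many $d$ we construct an irreducible permutation of $d$ letters and an Ahlfors regular friendly measure on $\R^d_+$ such that every point of its support defines a minimal interval exchange for which Lebesgue measure is not ergodic.
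\end{abstract}

{\small\noindent\emph{Key words and phrases}: interval exchange transformation, unique ergodicity, friendly measure, non-planarity, Mahler's problem}

\section{Introduction}

Throughout, $\R^d_+$ is the open positive orthant and $|\cdot|$ is the $\ell^1$ norm. Given a permutation $\pi$ of $\{1,\dots,d\}$ and $\va\in\R^d_+$, the \emph{interval exchange} $\cT_{\pi,\va}$ cuts $[0,|\va|)$ into intervals of lengths $a_1,\dots,a_d$ and rearranges them according to $\pi$. The permutation is \emph{irreducible} if it preserves no set $\{1,\dots,k\}$ with $k<d$. The exchange is \emph{minimal} if all its orbits are dense, and \emph{uniquely ergodic} if all its finite invariant measures are multiples of Lebesgue measure.

Masur \cite{Ma82} and Veech \cite{Ve82} proved that, for irreducible $\pi$, Lebesgue almost every $\va$ gives a uniquely ergodic exchange. Minimal exceptions exist \cite{KN,Ke}, and they form a set of large Hausdorff dimension \cite{MS,CM,GF}. The situation resembles that of very well approximable vectors. There Mahler's problem, solved by Sprind\v zuk, led to the theorem of Kleinbock and Margulis \cite{KM} that almost no point of a non-degenerate manifold is very well approximable. Kleinbock, Lindenstrauss and Weiss \cite{KLW} then isolated the properties of a measure on which this theorem rests, and called measures with these properties \emph{friendly}.

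Weiss \cite{We} and Minsky and Weiss \cite{MW} proposed a parallel theory for interval exchanges. In \cite[\S1.3]{MW} it is asked on which curves almost every exchange is uniquely ergodic and, more generally, which properties of a measure on $\R^d_+$ guarantee almost sure unique ergodicity. The exact counterpart of \cite{KLW} would be a positive answer to the following.

\bigskip
\noindent\textbf{Problem 1:} \emph{Let $\pi$ be irreducible and let $\mu$ be a friendly measure on $\R^d_+$. Is $\cT_{\pi,\va}$ uniquely ergodic for $\mu$-almost every $\va$?}
\bigskip

Several results point towards such an answer. Kerckhoff, Masur and Smillie \cite{KMS} treated the curves obtained by rotating a translation surface, and Veech \cite{Ve99} extended their theorem to certain fractal measures on these curves. Minsky and Weiss \cite{MW} treated decaying Federer measures on curves whose tangent vectors satisfy a positivity condition. This covers $(s,s^2,\dots,s^d)$ for the order-reversing permutation and, as R\"uhr \cite{Ru} showed, for every irreducible one. In the other direction, Hooper and Weiss \cite{HW} found a line segment on which one exchange is uniquely ergodic and all the others are periodic. A segment, however, carries no friendly measure.

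In this paper we answer Problem~1 in the negative. The results are stated in \S\ref{s:main}. In \S\ref{s:trees} we describe the interval exchanges to be used, and in \S\ref{s:schemes} a method of building friendly measures from nested convex bodies. The construction occupies \S\ref{s:slabs} and \S\ref{s:step}, the proof is completed in \S\ref{s:proof}, and \S\ref{s:final} contains some remarks and open questions.

\section{Main results}\label{s:main}

We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$. Let $\mu$ be a compactly supported probability measure on a Euclidean space. All balls $V$ below are centred in $\supp\mu$, and $\|g\|_{\mu,V}$ is the supremum of $|g|$ on $V\cap\supp\mu$. The measure is \emph{Federer} if $\mu(3V)\ll\mu(V)$. It is \emph{Ahlfors regular} if, for some $\delta>0$, balls of radius $r\le1$ have measure $\asymp r^\delta$; it is then Federer. It is \emph{friendly} if it is Federer, vanishes on affine hyperplanes, and there are $C,\alpha>0$ such that
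\begin{equation}\label{e:good}
\mu\big(\{x\in V:|g(x)|<\ve\|g\|_{\mu,V}\}\big)\le C\ve^\alpha\mu(V)
\end{equation}
for all $V$, all $\ve>0$ and all affine functions $g$. In \cite{KLW} these estimates are only required near almost every point, so the present definition is the more restrictive one.

\begin{theorem}[Main Theorem]\label{t:main}
Let $n$ be a sufficiently large integer and $d=5n+2$. There are an irreducible permutation $\pi$ of $d$ letters and an Ahlfors regular friendly measure $\mu$ with compact support in $\R^d_+$ such that, for every $\va\in\supp\mu$, the exchange $\cT_{\pi,\va}$ is minimal and has $n$ disjoint invariant sets of positive Lebesgue measure.
\end{theorem}

The Diophantine theory is often phrased in terms of maps. Let $\vf$ be a continuous map into an affine space and $\nu$ a measure on its domain. The pair $(\vf,\nu)$ is \emph{good} if $\nu$ satisfies \eqref{e:good} for all the functions $g\circ\vf$ with $g$ affine. It is \emph{non-planar} if $\|g\circ\vf\|_{\nu,V}>0$ for all $V$ and all affine $g\ne0$. These hypotheses do not suffice either, even for exchanges of the unit interval.

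\begin{theorem}\label{t:pair}
For the same $\pi$ there are an Ahlfors regular measure $\nu$ on $[1,2]$ and a Lipschitz map $\vf$ from $[1,2]$ to the simplex $\{\va\in\R^d_+:|\va|=1\}$ such that $(\vf,\nu)$ is good and non-planar in the affine hull of the simplex, and the conclusion of Theorem~\ref{t:main} holds for every $\va\in\vf(\supp\nu)$.
\end{theorem}

Let us explain the difficulty. To make an exchange non-ergodic one arranges that, again and again, some induced interval is abnormally short. Its length is an integer linear form in $\va$, whereas \eqref{e:good} forbids steering the measure towards a hyperplane chosen in advance. We therefore choose the hyperplane last. The short length has the form $p\cdot\xi-t$, where $\xi\in\R^n$ and $t$ are coordinates and $p\in\Z^n$. First $\xi$ and $t$ are located by a Cantor construction which pays no attention to $p$, and then Kronecker's theorem supplies $p$. This works because each $p$ is realised by many combinatorial paths, and the corresponding length vectors fill out a piece of a quadric which is uniformly non-planar in all the remaining directions.

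\section{Interval exchanges attached to a tree}\label{s:trees}

Let $\Gamma$ be a tree with $d\ge3$ vertices. Colour the vertices black and white so that neighbours differ, and order the edges at each vertex cyclically. Given weights $\lambda\in\R^\Gamma_+$, attach the interval $I_e=[0,\lambda_a+\lambda_b)$ to each edge $e=ab$, with $a$ black. Define a bijection $\cT_\lambda$ of $\bigsqcup_eI_e$ as follows. The right part of $I_e$, of length $\lambda_a$, is translated to the left end of $I_{e'}$, where $e'$ follows $e$ at $a$. The left part, of length $\lambda_b$, is translated to the right end of $I_{e''}$, where $e''$ follows $e$ at $b$. We call these two parts an \emph{atom of $a$} and an \emph{atom of $b$}.

The \emph{move at a vertex $v$} is the linear map of $\R^\Gamma$ which adds to $\lambda_v$ the weights of the neighbours of $v$. A \emph{word} is a product of moves. The moves are the actions of Dehn twists on the train track in Penner's construction \cite{Pe}, but we only need the following description.

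\begin{lemma}\label{l:induce}
Let $\lambda$ be obtained from $\lambda'\in\R^\Gamma_+$ by the move at $v$. Then $\cT_{\lambda'}$ is the first return map of $\cT_\lambda$ to subintervals of the $I_e$. For each neighbour $u$ of $v$, the atom of $u$ which is mapped into $I_{uv}$ passes once through every atom of $v$ before it returns. All other atoms return at once.
\end{lemma}

\begin{proof}
By symmetry assume that $v$ is black, and use the initial subintervals of the required lengths. The atoms of $v$ clearly return at once. List the neighbours of $v$ in cyclic order as $u=u_1,\dots,u_m$. A point of the atom in question arrives at position $\lambda_v+t$ in $I_{u_1v}$, where $0\le t<\lambda_u$. It then visits the position $\lambda'_v+t+\sum_{i\ge k}\lambda_{u_i}$ in $I_{u_kv}$ for $k=1,\dots,m$. These positions lie in atoms of $v$ and outside the subintervals. The next position is $\lambda_v'+t$ in $I_{u_1v}$, as required.
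\end{proof}

The second part of the next lemma is a version of the usual construction of invariant sets from almost invariant ones, cf.\ \cite{MS}.

\begin{lemma}\label{l:nonerg}
Let $\lambda^{(s)}\in\R^\Gamma_+$ and $\lambda^{(s)}=M_s\lambda^{(s+1)}$ for $s\ge0$, where each word $M_s$ contains the moves at all vertices. Then $\cT_{\lambda^{(0)}}$ is minimal. Suppose also that $\Gamma_1,\dots,\Gamma_n$ are disjoint non-empty sets of vertices and
\begin{equation}\label{e:leak}
\sum_{u\in\Gamma_j}(M_s)_{vu}\lambda^{(s+1)}_u\ge(1-\delta_s)\lambda^{(s)}_v\qquad(v\in\Gamma_j,\ 1\le j\le n),
\end{equation}
where $\sum\delta_s<\infty$. Then $\cT_{\lambda^{(0)}}$ has $n$ disjoint invariant sets of positive Lebesgue measure.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:induce}, the domain is partitioned into towers of intervals over the atoms of $\cT_{\lambda^{(s)}}$, which we call towers of level $s$. A tower of level $s+1$ crosses all level $s$ atoms of some vertex. At each lower level it also crosses the atoms of all neighbours of the vertices already reached. Hence every tower of level $s+d$ runs through all towers of level $s$. So the heights tend to infinity, the widths tend to zero, and every orbit meets every floor. This proves minimality.

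Fix $j$ and let $E_s$ be the union of the level $s$ towers over the atoms of the vertices in $\Gamma_j$. By Lemma~\ref{l:induce}, the level $s+1$ towers over the atoms of $u$ together cross each level $s$ atom of $v$ exactly $(M_s)_{vu}$ times. Thus \eqref{e:leak} says that at most a proportion $\delta_s$ of $E_s$ lies outside $E_{s+1}$. Hence the sets $E_s$ converge almost everywhere to a set of positive measure. It is invariant modulo null sets, because the image of $E_s$ leaves $E_s$ only within the bases of the towers. The limits for different $j$ are disjoint.
\end{proof}

\begin{lemma}\label{l:standard}
Suppose that $\cT_{\lambda^0}$ is minimal and the coordinates of $\lambda^0$ are linearly independent over $\Q$. Fix an edge $e$. There are an irreducible permutation $\pi$ of $d$ letters and an invertible matrix $A$ such that, for all $\lambda$ near $\lambda^0$, every orbit of $\cT_\lambda$ meets $I_e$ and the first return map to $I_e$ is $\cT_{\pi,A\lambda}$.
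\end{lemma}

\begin{proof}
Each of the $d-1$ points separating two atoms gives at most one cut point for the return map. So the domain of $\cT_{\lambda^0}$ is partitioned into $d'\le d$ towers with bases in $I_e$, each floor lying in an atom. The endpoints of the floors are integer linear forms in $\lambda^0$. By independence, equalities between them are identities, and so the same towers exist for all nearby $\lambda$. The lengths of their bases are $A\lambda$ for a $d'\times d$ matrix $A$. Since atoms are unions of floors, $\lambda$ is in turn a linear function of $A\lambda$. Therefore $d'=d$ and $A$ is invertible. Irreducibility follows from minimality at $\lambda^0$.
\end{proof}

\section{Non-planar schemes of convex bodies}\label{s:schemes}

A \emph{body} is a compact convex set with non-empty interior in some affine space, and $\|g\|_P=\max_P|g|$. A body $P'\subset P$ is \emph{$c$-large} in $P$ if $\|g\|_{P'}\ge c\|g\|_P$ for every affine $g$. After an affine map which makes $P$ comparable to a unit ball, this says that the widths of $P'$ are bounded below. So, up to a change of $c$, it is equivalent to $\vol P'\ge c\vol P$.

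A \emph{$c$-scheme} is a finite rooted tree of bodies in which every node has at most $1/c$ children, every child is $c$-large in its parent, and the following holds.
\begin{itemize}
\item[(NP)] For each node $P$ other than a leaf and each affine $g$ there is a child $P'$ of $P$ such that $\|g\|_L\ge c\|g\|_P$ for all leaves $L$ of the subtree rooted at $P'$.
\end{itemize}
We omit $c$ when it is bounded below by a constant. Condition (NP) is an affinely invariant relative of hyperplane diffuseness \cite{BFKRW}, which allows some coordinates to wait while others are subdivided. Passing to a single large sub-body is a scheme. Taking the product of all nodes with a fixed body turns a $c$-scheme into a $c$-scheme. We \emph{stack} schemes by using the leaves of one as the roots of others.

\begin{lemma}\label{l:fibre}
Let all nodes of a tree of nested bodies have the same image under an affine map $\Phi$. Suppose that for every node $P$ other than a leaf, every fibre $W$ of $\Phi$ meeting $P$ and every affine $g$, there is a child $P'$ with $|g|\ge c\|g\|_{P\cap W}$ throughout $P'\cap W$. Then {\rm(NP)} holds.
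\end{lemma}

\begin{proof}
Take a fibre on which $\|g\|_P$ is attained. Every leaf meets it.
\end{proof}

For example, let $P=\{(y,t):y\in P_0,\ t/h(y)\in J\}$, where $J$ is an interval and $h$ is a positive affine function, usually $h=1$. Repeatedly replace $J$ by its first and last quarters. By Lemma~\ref{l:fibre} this gives a scheme, which we may stop when the intervals have length in $[\delta,4\delta)$. We call this \emph{refining $t/h$ to length $\delta$}. We also need a refinement with an arithmetic property.

\begin{lemma}\label{l:kron}
Let $n\ge2$, let $P\subset[c,1]^n$ be a box with sides at least $c$, and let $\delta$ be small. There is a scheme of depth $O(\log1/\delta)$ with root $P$ whose leaves are boxes with sides between $\delta$ and $O(\delta)$. Each leaf contains a point $\xi$ such that, whenever $|t|\le1$ and $Y\ge1$, there is $p\in\Z^n$ with
$$|p|\ll Y,\qquad|p\cdot\xi-t|\ll Y^{-(n-1)}.$$
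All constants depend only on $c$ and $n$.
\end{lemma}

\begin{proof}
Refine the last coordinate to length $\delta$ and fix one of its values $\xi_n$. Put $k=n-1$ and pass to a large sub-box which is a cube in the variables $\alpha_i=\xi_i/\xi_n$, $i\le k$. We use the simplex argument of Davenport and Schmidt, cf.\ \cite{KTV}. If $I$ is a cube of side $l$ and $c'$ is a small constant, then the rational points of $3I$ with denominator $q$ satisfying $q^{k+1}\le c'l^{-k}$ lie in a hyperplane. Otherwise they would span a simplex of volume greater than that of $3I$. Divide $I$ into cubes of side $l/m$ and keep those at distance at least $l/m$ from this hyperplane. For affine $g$ we have $|g|\ge\|g\|_I/2$ on a corner cube of side $l/(4k)$, and this cube contains a child if the constant $m$ is large. Hence we obtain a scheme.

Continuing indefinitely inside a leaf, we find a point $\alpha$ with $\max_i\dist(q\alpha_i,\Z)\gg q^{-1/k}$ for all $q\ge1$. The transference theorem \cite[Chapter~V]{Ca} states that for such $\alpha$, every real $t'$ and every $Y\ge1$ there is $p'\in\Z^k$ with $|p'|\le Y$ and $\dist(p'\cdot\alpha-t',\Z)\ll Y^{-k}$. Take $t'=t/\xi_n$.
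\end{proof}

\begin{proposition}\label{p:measure}
Let $c>0$, $\Lambda>1$ and $\beta_{s+1}=\beta_s^\Lambda$, with $0<\beta_0<1$. Start from a body of rank $0$ in $\R^d_{\ge0}\setminus\{0\}$. Suppose that each body $\Omega$ of rank $s$ is the root of a stack of at most $1/c$ successive $c$-schemes, of total depth at most $c^{-1}\log(1/\beta_s)$, whose leaves $L$ are bodies of rank $s+1$ and satisfy
\begin{equation}\label{e:shrink}
L-L\subset\beta_s^c\,(\Omega-\Omega).
\end{equation}
Let $\mathcal L$ be the set of limits of infinite branches. Then there are an Ahlfors regular measure $\nu$ on $[1,2]$ and a Lipschitz map $\vf:\supp\nu\to\{\lambda/|\lambda|:\lambda\in\mathcal L\}$ such that $(\vf,\nu)$ is good and non-planar in the affine hull of the simplex. The image $\mu$ of $\nu$ under $\theta\mapsto\vf(\theta)/\theta$ is Ahlfors regular and friendly.
\end{proposition}

\begin{proof}
Join the stacks into one infinite tree. A node in a stack rooted at rank $s+1$ has depth $O(\log1/\beta_s)$ and diameter $O(\beta_s^c)$. So nodes of depth $k$ have diameter $O(e^{-\gamma k})$, where $\gamma>0$ depends only on $c$ and $\Lambda$. Put $D=\lceil1/c\rceil$ and $\varrho=1/(4D)$, and choose $m$ with $e^{-\gamma m}\le\varrho$. By starting from a body of high rank we may assume that $\beta_0$ is as small as we wish.

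At each node whose depth is not divisible by $m$ keep only one child. At the other nodes list the children, with repetitions, as numbers $0,\dots,D-1$, and choose among them uniformly at random. Let $\lambda$ be the limit of the random branch. We claim that there is $c_1>0$ such that, for every surviving node $P$ and every affine $g$,
\begin{equation}\label{e:claim}
\operatorname{Prob}\big(|g(\lambda)|\ge c_1\|g\|_P\ \big|\ P\big)\ge c_1.
\end{equation}
Indeed, in fewer than $m$ steps from $P$ we reach either a leaf of the current scheme or a node where a choice is made. By (NP), with probability at least $1/D$ we arrive at a leaf $L$ of this scheme with $\|g\|_L\ge c^{m+1}\|g\|_P$. After at most $2/c$ repetitions we have passed through a whole stack. By \eqref{e:shrink} the oscillation of $g$ on the body reached is at most $2\beta_0^c\|g\|_P$. This proves \eqref{e:claim}.

Now let $i_1,i_2,\dots$ be independent and uniform in $\{0,\dots,2D-1\}$. Let $\nu$ be the law of $\theta=1+\sum i_k\varrho^k$, a self-similar measure with strong separation. Put $\vf(\theta)=\lambda/|\lambda|$, where $\lambda$ is given by the choices $\lfloor i_k/2\rfloor$. By the choice of $m$, the map $\vf$ is Lipschitz. Since $|\vf(\theta)/\theta|=1/\theta$, the map $\theta\mapsto\vf(\theta)/\theta$ is bi-Lipschitz. Hence $\nu$ and $\mu$ are Ahlfors regular.

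Consider $g(\theta)=l(\vf(\theta))+a\theta$, with $l$ linear and $(l,a)\ne0$. A cylinder $Z$, given by $i_1,\dots,i_k$, determines a node $P$ of depth $km$ and a smallest interval $J$ containing the values of $\theta$. Put
$$N(Z)=\max\big\{\big|l(\lambda)/|\lambda|+a\theta\big|:\lambda\in P,\ \theta\in J\big\}>0.$$
The expression $l(\lambda)+a\theta|\lambda|$ is affine in each variable separately, and $|\lambda|\asymp1$. So $N(Z')\ge c_2N(Z)$ for the cylinders $Z'\subset Z$ of the next generation, with a constant $c_2>0$. Decreasing $c_2$, we also have
\begin{equation}\label{e:claim2}
\operatorname{Prob}\big(|g|\ge c_2N(Z)\ \big|\ Z\big)\ge c_2.
\end{equation}
If $|a|\varrho^k$ is less than a small multiple of $N(Z)$, this follows from \eqref{e:claim}. Otherwise it holds because changing $i_{k+1}$ while keeping $\lfloor i_{k+1}/2\rfloor$ alters $g$ by $|a|\varrho^{k+1}$.

Along each branch through $Z$ the numbers $N$ decrease to $|g|$. When they first fall below $c_2^{2j}N(Z)$ they are still at least $c_2^{2j+1}N(Z)$. By \eqref{e:claim2}, with probability at least $c_2$ they then never fall below $c_2^{2j+2}N(Z)$. Consequently, for some $\alpha>0$,
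$$\operatorname{Prob}\big(|g|<\ve N(Z)\ \big|\ Z\big)\ll\ve^\alpha.$$
In particular $g\ne0$ almost everywhere. For both $\nu$ and $\mu$, the part of the support in a ball lies in a cylinder of comparable measure. Finally, affine functions of $\vf(\theta)$ have the form $g(\theta)$, and those of $\vf(\theta)/\theta$ have the form $g(\theta)/\theta$. All the assertions follow.
\end{proof}

\section{Slabs}\label{s:slabs}

Let $T_1,\dots,T_4$ be the moves for the path with four vertices. Thus $T_i$ acts on $\R^4$ by adding $v_{i-1}+v_{i+1}$ to $v_i$, where $v_0=v_5=0$. We shall fix a finite set of words in the $T_i$ with positive matrices, called \emph{blocks}. The entries of a product $M$ of blocks are all $\asymp\|M\|$. By Birkhoff's theorem \cite{Bi}, $M\R^4_{\ge0}$ has diameter $O(\|M\|^{-\vartheta})$ in Hilbert's projective metric, for a constant $\vartheta\in(0,1/2)$.

Write $v=(a,a')$, where $a=(v_4,v_2)$ and $a'=(v_1,v_3)$, or the other way round. Powers of the two moves belonging to $a$ act by
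$$a\mapsto a+DHa',\qquad H=\begin{pmatrix}0&1\\1&1\end{pmatrix},$$
where $D$ is any diagonal matrix of positive integers. If $a=DHa'+a''$, then for a $2\times2$ matrix $S$ we have
\begin{equation}\label{e:F}
a+Sa'=(DH+S)(a'+S'a''),\qquad S'=(DH+S)^{-1},
\end{equation}
whenever the inverse exists. Let $K$ be a large integer. A \emph{slab of size $r$} is a set
$$P=\big\{v:\ F(v):=a+Sa'\in\Sigma,\ \ a'\in[r/K^2,r]^2\big\}$$
which lies in a level set of a non-zero linear form with non-negative coefficients. Here $S$ has norm at most $2$ as an operator on $\ell^\infty$, and $\Sigma$ is a segment in the region $0.9\le F_1/F_2\le1.1$, $5r\le F_2\le20r$. The \emph{width} of $P$ is the length of the interval of slopes $F_1/F_2$. Slabs lie in $\R^4_+$.

The following lemma shows that an arbitrarily thin slab can be followed by words until it has been opened out. The covering argument is of the kind used for blenders \cite{BD}.

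\begin{lemma}\label{l:slab}
If $K$ is large enough, there is a finite set of blocks with the following property. Every slab of sufficiently small width $\omega$ is the root of a stack of two schemes in its hyperplane, of depth $O(\log1/\omega)$, whose leaves are the sections by this hyperplane of cones $M\R^4_{\ge0}$. Each $M$ is a product of $O(\log1/\omega)$ blocks. The constants depend only on $K$.
\end{lemma}

\begin{proof}
In this proof the constants in $O(\cdot)$ do not depend on $K$. Let $P$ have width at most a small constant $\delta$, and let $F^0$ be the midpoint of $\Sigma$. The form which is constant on $P$ is a non-negative combination of $F_1$ and $F_2$. Hence $F=F^0+O(\delta r)$ on $\Sigma$. For each of the three non-collinear points $g=(1,1),(2,2),(1.01,1)$ choose $D$ with $DHg=KF^0/F^0_2+O(1)$. In \eqref{e:F} we then have $S'=O(1/K)$, and for $F\in\Sigma$,
\begin{equation}\label{e:child}
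S'F=\frac{F_2^0}{K}\big(g+O(\delta+1/K)\big).
\end{equation}
So $S'$, the segment $S'\Sigma$ and $r'=F_2^0g_2/(10K)$ define a slab in the variables $(a',a'')$. On it $a'=S'F-S'a''$ is also given by the right hand side of \eqref{e:child}.

These three slabs are therefore contained in $P$, are large in $P$, and have the same image $\Sigma$ under $F$. In each fibre of $F$ they lie close to the vertices of a triangle of fixed shape and of size $\asymp r/K$. Thus Lemma~\ref{l:fibre} applies if $\delta$ and $1/K$ are small. The slopes $s$ of $F$ and $s'$ of $S'F$ are related by $s'=D_1/(D_2s)-1$, up to an error which is $O(1/K)$ together with its derivative. So the width is multiplied by a factor between $3/2$ and $3$. We iterate until it exceeds $\delta/3$. This is the first scheme. The products of four consecutive steps are positive, and we take them as blocks.

Let $P$ be a leaf. Continue the procedure from the point $F^0$ alone for $m$ more steps, so that the total number of steps is divisible by four. These $m$ steps give a word whose cone contains a point of $P$ with $F=F^0$, and with $a'$ at distance at least $r/K$ from the boundary of its square. By Birkhoff's theorem, the section of this cone is contained in $P$ for some $m$ bounded in terms of $K$ and $\delta$. The word is then bounded, so this section is large in $P$.
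\end{proof}

Put
$$\Theta=T_4^{2K}T_2^K\,T_1^{2K}T_3^K,\qquad\varphi(v)=(\Theta v)_2 .$$
Note that $\varphi(e_1)=K$ and $\varphi(e_2)\ge1$. Let $F^\circ(v)=(v_4,v_2)+S^\circ(v_1,v_3)$, with $\|S^\circ\|\le2$. Apply \eqref{e:F} twice with $D=\operatorname{diag}(2K,K)$, for which $DH(1,1)=2K(1,1)$. We find that $F^\circ(\Theta v)$ is an invertible linear function of $F(v)=(v_4,v_2)+S(v_1,v_3)$, for some $S=O(1/K)$, and that for $u>0$
\begin{equation}\label{e:Theta}
F^\circ(\Theta v)=u\big((1,1)+O(\eta)\big)\ \Longrightarrow\ F(v)=\frac{u}{4K^2}\big((1,1)+O(\eta+1/K)\big),
\end{equation}
with constants independent of $K$. We now fix a large $K$ and a small $\eta$.

\section{The inductive step}\label{s:step}

\subsection{Stations}

We name the vertices of $\Gamma$ by their weights. There is a central vertex $b$, a leaf $z$ joined to $b$, and $n$ identical \emph{arms} $\Gamma_1,\dots,\Gamma_n$. An arm has five vertices $x,w,v_2,v_3,v_4$. It consists of the path
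$$b\ \text{---}\ x\ \text{---}\ v_2\ \text{---}\ v_3\ \text{---}\ v_4$$
attached at $b$, and of a leaf $w$ joined to $v_2$. Thus $d=5n+2$. We usually omit the index $j$ of the arm. As coordinates we use $v=(v_1,\dots,v_4)$ and $x$ in each arm, where $v_1=x+w$, together with $b$ and $\chi=z+\sum_jx_j$. The moves at $w,v_2,v_3,v_4$ act on $v$ as $T_1,\dots,T_4$. The move at $x$ acts on $(v,x,b)$ as $T_1E$, where
$$E(v,x,b)=(v+be_1,\ x+v_2+b,\ b)$$
commutes with $T_1$ and $T_3$. The move at $b$ adds $\chi$ to $b$.

Let $c_0$ and $\kappa\le1/50$ be small positive constants, to be chosen independently of $n$. Put $\Lambda=11/\kappa$ and let $n\ge5\Lambda+2$. For small $\beta>0$ write $\omega=\beta^\kappa$. A \emph{$\beta$-station} is a positive multiple of a body given by
\begin{equation}\label{e:station}
v^{(j)}\in P_j+[0,\beta^{10}]e_2,\qquad 0\le x_j\le x_*,\qquad\chi_*\le\chi\le\chi_*+\omega,\qquad\beta\le b\le2\beta .
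\end{equation}
Here each $P_j$ is a slab with $a=(v_4,v_2)$, of width $\omega$ and size in $[c_0,1]$, lying in a level set of $\varphi$. We also require
$$\omega\le x_*\le c_0/(2K^2),\qquad 2nx_*\le\chi_*\le1 .$$
Stations exist by \eqref{e:Theta}. On a station all weights are positive, except that the $x_j$ may vanish.

\begin{proposition}\label{p:step}
For sufficiently small $\beta$, every $\beta$-station $\Omega$ is the root of a stack of $O(1)$ schemes, of depth $O(\log1/\beta)$, whose leaves have the form $L=M\Omega'$. Here $\Omega'$ is a $\beta^\Lambda$-station, the word $M$ contains the moves at all vertices, and
\begin{itemize}
\item[\rm(i)] $L-L\subset\beta^{\kappa/2}(\Omega-\Omega)$;
\item[\rm(ii)] $\sum_{u\in\Gamma_j}M_{vu}\lambda_u\ge(1-\beta^{1/9})(M\lambda)_v$ for all $\lambda\in\Omega'$, all $j$ and all vertices $v\in\Gamma_j$.
\end{itemize}
The constants, including those of the schemes, depend only on $n$.
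\end{proposition}

The rest of the section is the proof. Normalise $\Omega$ as in \eqref{e:station} and put
$$\sigma=(x_*\beta)^{1/2},\qquad\tau=\beta^{7/8},\qquad N=\sigma/\tau,\qquad\ve=\tau\beta^\Lambda .$$
The word is built from left to right. Once an initial part has been chosen, we describe bodies by their preimages under it.

\subsection{Preparing the arms}\label{ss:arms}

In this subsection we drop the summands $[0,\beta^{10}]e_2$ and work in the resulting affine subspace, the \emph{slice}. They will be restored as a direct factor. We treat one arm at a time. The schemes involve only its coordinates and $b$. At the end the body is again a product of $[\beta,2\beta]$ and a body in the new coordinates of the arm, so that we can go on to the next arm. The original coordinate $\chi$ is left untouched. Let $\varphi_0\asymp1$ be the value of $\varphi$ on the slab.

\medskip\noindent\emph{Step 1: descending to scale $\sigma$.}
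Apply Lemma~\ref{l:slab}. Its leaves are simplices $\Delta(M)=M\R^4_{\ge0}\cap\{\varphi=\varphi_0\}$, and $\|M\|\le\beta^{-1/4}$ if $\kappa$ is small. Fix a block $B$ and a large constant $k$, and add the four words $T_i^kB$ to the set of blocks. The ratios of the coefficients of $\varphi\circ M$ are bounded independently of $k$. Hence $\Delta(MT_i^kB)$ lies in the image of $\Delta(M)$ under the homothety of ratio $1/4$ centred at its $i$-th vertex. Taking these four simplices as children gives a scheme, by Lemma~\ref{l:fibre} with $\Phi$ constant. Stop when $\|M\|$ first exceeds $1/\sigma$.

Now append one more block $B$ to $M$, without changing the body. Write $\psi=\varphi\circ M=\sum\psi_iv_i$, so that $\psi_i\asymp1/\sigma$. In the new coordinates the body is
\begin{equation}\label{e:body1}
Bv\ge0,\quad\psi(v)=\varphi_0,\qquad0\le x\le x_*,\qquad\beta\le b\le2\beta .
\end{equation}
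Its first factor contains a relative neighbourhood of radius $\gg\sigma$ of the simplex $\{v\ge0,\ \psi(v)=\varphi_0\}$.

\medskip\noindent\emph{Step 2: making $v_2$ small.}
Fix a large constant $\ell$. Counting from the right, mark one letter $T_1$ in every $\ell$-th block of $M$. Let $M_k$ be the part of $M$ to the right of the $k$-th marked letter, and put $q_k=\|M_k\|$, $q_0=1$. The entries of $M_k$ are $\asymp q_k$, and the ratios $q_{k+1}/q_k$ are bounded and $\gg2^\ell$. Let $k_*$ be the largest $k$ with $q_k\le\eta_0x_*/\sigma$, where $\eta_0$ is a small constant. Then
\begin{equation}\label{e:kstar}
x_*\ll q_{k_*}\sigma\le\eta_0x_*,\qquad\sigma\ll q_{k_*}\beta\le\eta_0\sigma .
\end{equation}
For $k\le k_*$ replace the $k$-th marked letter by $T_1E^{\iota_k}$, with $\iota_k\in\{0,1\}$. The word becomes $MG_{k_*}^{\iota_{k_*}}\cdots G_1^{\iota_1}$, where $G_k=M_k^{-1}EM_k$. Explicitly,
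$$G_k(v,x,b)=\big(v+bZ_k,\ x+(M_kv)_2+b,\ b\big),\qquad Z_k=M_k^{-1}e_1 .$$
The $T_i$ preserve the symplectic form $[\,,]=dv_1\wedge dv_2+dv_3\wedge dv_2+dv_3\wedge dv_4$, and $[e_1,v]=v_2$. Therefore
\begin{equation}\label{e:Z}
|Z_k|\ll q_k,\qquad-(Z_k)_2=(M_ke_1)_2\asymp q_k .
\end{equation}
Moreover $|MZ_k|\ll\|M\|/q_k$ and $|M_lZ_k|\ll q_l/q_k$ for $l>k$, since these vectors are columns of subwords of $M$.

For any choice of digits we can use $(v_2,v_3,v_4,x,b)$ as coordinates on the slice, and the changes between these coordinate systems preserve volume. On the slice $v=\tilde v+O(1)be_1$, where $\tilde v$ is the solution of $\psi(\tilde v)=\varphi_0$ with the given $v_2,v_3,v_4$. Here and in \eqref{e:digits} the coefficient of $b$ depends on the digits but not on the point. Put
$$m_0=\varphi_0/\psi_1\asymp\sigma,\qquad y=(v_3,\,v_2+v_4),\qquad\gamma=(\psi_3,\psi_4)/\psi_1,$$
and let $\Pi$ be the body
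\begin{equation}\label{e:Pi}
0\le v_2\le\tau,\qquad y\ge0,\quad\frac{m_0}4\le\gamma\cdot y\le\frac{m_0}2,\qquad0\le x\le\frac{m_0}4,\qquad\beta\le b\le2\beta .
\end{equation}
The leaves of the next scheme are the images of $\Pi$ under the $2^{k_*}$ words. A node of level $k$ is the convex hull of the leaves with given $\iota_{k_*},\dots,\iota_{k+1}$. In the coordinates belonging to these digits, its leaves are the images of $\Pi$ under
\begin{equation}\label{e:digits}
v_i\mapsto v_i+b\sum_{l\le k}\iota_l(Z_l)_i,\qquad x\mapsto x+\sum_{l\le k}\iota_l(M_l\tilde v)_2+O(q_k)b ,
\end{equation}
where $(M_l\tilde v)_2\asymp q_l\sigma$. So the node is contained in a box $U_k$ of the form
$$|v_2|\ll\tau+q_k\beta,\qquad|v_3|,|v_4|\ll\sigma,\qquad|x|\ll q_k\sigma,\qquad\beta\le b\le2\beta .$$

Let $k\ge1$ and $g=\sum_{i=2}^4\alpha_iv_i+\alpha_5x+g_0(b)$, with $g_0$ affine. Consider the two leaves with $\iota_1=\dots=\iota_{k-1}=0$, and scale $g$ so that the larger of its norms on them is $1$. The constants in the following estimates do not depend on $\ell$. One of the two leaves is $\Pi$, whence
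$$|\alpha_2|\tau+(|\alpha_3|+|\alpha_4|)\sigma+\max|g_0|\ll1 .$$
The difference of the values of $g$ at corresponding points of the two leaves is
$$\alpha_5(M_k\tilde v)_2+b\Big(\sum_{i=2}^4\alpha_i(Z_k)_i+O(q_k|\alpha_5|)\Big).$$
This is bounded while $b$ runs over $[\beta,2\beta]$, so both terms are bounded. By \eqref{e:kstar} and \eqref{e:Z} we get $|\alpha_5|q_k\sigma\ll1$ and then $|\alpha_2|q_k\beta\ll1$. Thus $\|g\|_{U_k}\ll1$. By \eqref{e:digits}, changing the digits $\iota_l$ with $l<k$ alters the norm of $g$ on a leaf by $O(2^{-\ell}+\beta/\sigma)$. This proves (NP) if $\ell$ is large.

It also proves that each node is large in its $U_k$, which is obvious for $k=0$. Comparing volumes, we see that children are large in their parents. Finally, by \eqref{e:kstar} the root is contained in \eqref{e:body1} if $\eta_0$ is small, and has comparable volume.

\medskip

We record that the original coordinates are now almost determined. In the original coordinates, $v$ equals $M\tilde v+O(\beta/\sigma)$, and $x$ is given by \eqref{e:digits} with $k=k_*$. We have $B\tilde v\ge0$, and $M_l\tilde v$ lies in a fixed level set of a non-negative form. By Birkhoff's theorem, $M_l\tilde v$ varies by $O(\sigma q_l^{1-\vartheta})$ and $M\tilde v$ by $O(\sigma^\vartheta)$. We take $\kappa\le\vartheta/4$. Then
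\begin{equation}\label{e:known}
\text{on each leaf the original coordinates $v$ and $x$ vary by $O(\omega^2)$.}
\end{equation}

\medskip\noindent\emph{Step 3: reducing $v_3$ and $v_4$.}
The moves $T_3$ and $T_4$ fix $v_1,v_2,x,b$ and act on $y$ as the two elementary $2\times2$ matrices. Subdivide as in Step~1, using the two words $T_i^kT_4T_3$, $i=3,4$, with $k$ a large constant. Lemma~\ref{l:fibre} applies with $\Phi=\gamma\cdot y$. In the new coordinates the body is still given by \eqref{e:Pi}, with the row $\gamma$ multiplied by the word. Stop when $\gamma_2$ first exceeds $m_0/\tau$. Then
$$\gamma_1\le\gamma_2\le2\gamma_1,\qquad\gamma_2\asymp N,\qquad u:=\frac{3m_0}{16\gamma_2}\in[40K^2c_0\tau,\ \tau/4],$$
where the last inclusion holds for a suitable absolute constant $c_0$. In these coordinates the original form $\varphi/\psi_1$ is
\begin{equation}\label{e:m}
m=v_1+\gamma\cdot y+a_1v_2+a_2b,
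\end{equation}
with constants $a_1,a_2=O(1)$. The slice is given by $m=m_0$.

\subsection{Choosing the short length}\label{ss:kron}

Suppose that all arms have been prepared, and restore the summands $[0,\beta^{10}]e_2$. They let each $m$ vary over an interval of length $\asymp\sigma\beta^{10}$. They do not change $b$, and they change the other coordinates by $O(\beta^8)$, since the inverse of the word chosen so far has norm $O(\beta^{-2})$. Put $\xi=v_2-Kb$ in each arm. By \eqref{e:Pi} and \eqref{e:m}, the present body contains a large box in the coordinates $(m,\xi,v_1,v_3,x)$ of the arms, $b$ and $z$, with
$$|\xi-u|\le\eta u,\qquad|v_1-\tfrac58m_0|\le\eta m_0,\qquad u/K^2\le v_3\le u,\qquad|x-\tfrac1{10}m_0|\le\eta m_0 .$$
Here $b$ ranges over $[\beta,2\beta]$. By \eqref{e:station} and \eqref{e:known}, $z$ may be taken to range over an interval of length $\omega/2$ in $[\omega,2]$. We make four refinements.

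\medskip\noindent(a) Refine $b$, and pass to an interval $[b_0,b_0+\omega^2\beta]$.

\medskip\noindent(b) Apply Lemma~\ref{l:kron} to $(\xi_1,\dots,\xi_n)/\tau$ with $\delta=\varphi(e_2)\beta^{10\Lambda}$. Let $\xi^0/\tau$ be the point it provides.

\medskip\noindent(c) Put $K'=K(K+1)$ and, in each arm,
$$h=x+K(v_1+v_3)-v_2-b,\qquad h^*=h+K'\frac{b_0}{\xi^0}v_1,\qquad\xi^*=\xi^0+(2K+1)b_0+K'\frac{b_0^2}{\xi^0}.$$
We have $h^*=x+Kv_1+o(\sigma)$ as $\beta\to0$. So we may pass to a large sub-body which is a box with $h^*$ in place of $x$, and in which the range of $v_1$ is $|v_1-\frac58m_0|\le\eta m_0/(4K)$. Refine $h^*$ to length $AN\omega^2\beta$, where $A$ is a large constant. Let $p^0\xi^*$ be the integer multiple of $\xi^*$ nearest to the midpoint of the resulting interval.

\medskip\noindent(d) Put $\zeta=z+\sum_j(h_j-p_j^0\xi_j)=z+O(\sigma)$. By (a), we may pass to a large sub-body on which the condition on $z$ is replaced by the condition that $\zeta/b$ lie in an interval of length $\asymp\omega/\beta$. Refine $\zeta/b$ to length $2$. The resulting interval contains $[Q,Q+1]$ for an integer $Q\gg\omega/\beta$. Pass to the large sub-body on which
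$$t:=\zeta-Qb$$
ranges over $[0,\beta]$, and refine $t$ to length $3\ve$. Let $t_0$ be the left endpoint of its interval.

\medskip

We have reached a box $U$ in the coordinates $(m,\xi,v_1,v_3,h^*)$ of the arms, $b$ and $t$. Its sides in the directions $v_1$, $v_3$ and $h^*$ are comparable to $\sigma$, $\tau$ and $N\omega^2\beta$. Put
$$Y=N\omega^2\beta/\tau\ge\omega^{5/2}\beta^{-1/4}\ge\beta^{-1/5}.$$
Since $n\ge5\Lambda+2$, we have $\tau Y^{-(n-1)}=o(\ve)$. By (b) there is $p\in\Z^n$ such that
\begin{equation}\label{e:p}
|p-p^0|\ll Y,\qquad\big|(p-p^0)\cdot\xi-t_0-\tfrac52\ve\big|\le\ve/2\quad\text{throughout }U .
\end{equation}

\subsection{Realising the short length}

In each arm let the integer $R$ range over an interval with integer endpoints, whose length is a power of $4n$ and is $\asymp N$, and on which $|R\xi^0-\frac58m_0|\le\eta m_0/(8K)$. Put
$$\rho=p-KR,\qquad k_0=Q-1-\sum_j\big((2K+1)p_j-K'R_j\big).$$
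By (c), $\rho\xi^0=(\frac1{10}+O(\eta))m_0$, so $0<\rho<R$. Also $k_0>0$, because $p,R\ll N$ and $N=o(Q)$. We complete the word by appending
$$T_1^RE^\rho\,\Theta E$$
in each arm, then $k_0$ moves at $z$, and finally one move at $b$. This is a product of moves, and all vertices occur in it.

Denote the final coordinates by primes, so that $b=b'+\chi'$, and put $v^\circ=\Theta(v'+be_1)$. Then $v_i=v_i^\circ$ for $i\ge2$, and
$$v_1=v_1^\circ+Rv_2+\rho b,\qquad x=x'+v_2'+b+\rho(v_2+b),\qquad v_2=v_2'+K(v_1^\circ+v_3^\circ).$$
Substitution gives
\begin{equation}\label{e:id1}
\xi=\varphi(v'),\qquad v_1=v_1^\circ+R\xi+pb,\qquad h=x'+p\xi+\big((2K+1)p-K'R\big)b ,
\end{equation}
and therefore
\begin{equation}\label{e:id2}
h^*=x'+K'\frac{b_0}{\xi^0}v_1^\circ+p\Big(\xi+(2K+1)b+K'\frac{b_0b}{\xi^0}\Big)+K'R\Big(\frac{b_0\xi}{\xi^0}-b\Big).
\end{equation}
Since $z=z'+k_0b$, the choice of $k_0$ gives the key identity
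\begin{equation}\label{e:key}
b'=(p-p^0)\cdot\xi-t .
\end{equation}
Thus the new central weight is the same linear form for all $\mathbf R=(R_1,\dots,R_n)$. Next let $F^\circ(v)=\big(v_4+(v_1+\gamma_1v_3)/\gamma_2,\ v_2\big)$. By \eqref{e:m} and \eqref{e:id1},
\begin{equation}\label{e:id3}
\gamma_2F_1^\circ(v^\circ)=m-R\xi-(p+a_2)b-(\gamma_2+a_1)(\xi+Kb),\qquad F_2^\circ(v^\circ)=\xi+Kb .
\end{equation}

Let $\Xi$ be the box in which the $m$, the $\xi$ and $b$ have the same ranges as in $U$, and
$$(v_1',v_3')\in[r'/K^2,r']^2,\quad r'=\frac u{40K^2},\qquad0\le x'\le\frac\beta{4n},\qquad\ve\le b'\le2\ve .$$
Let $F$ correspond to $F^\circ$ as in \eqref{e:Theta}. For given $\mathbf R$, the parameters in $\Xi$ determine $F(v')$ by \eqref{e:id3}, and hence all final coordinates. Let $L_{\mathbf R}$ be the resulting body, viewed in the coordinates of $U$. By \eqref{e:id1}--\eqref{e:id3}, it is the image of $\Xi$ under a linear map which depends affinely on $\mathbf R$.

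\begin{lemma}\label{l:quadric}
The convex hull of the bodies $L_{\mathbf R}$ is a large sub-body of $U$. It is the root of a scheme of depth $O(\log N)$ whose leaves are among the $L_{\mathbf R}$.
\end{lemma}

\begin{proof}
By \eqref{e:id3} and the definition of $u$, we have $F^\circ(v^\circ)=u((1,1)+O(\eta))$. Since $b=o(u)$, \eqref{e:Theta} gives
\begin{equation}\label{e:Fnew}
F(v')=10r'\big((1,1)+O(\eta+1/K)\big).
\end{equation}
Hence $v^\circ=O(\tau)$, and $v_3=v_3'+K(v_2'+v_4')$ is close to $u/(2K)$. By \eqref{e:id1}, $v_1=R\xi^0+o(\sigma)$. By \eqref{e:id2} and \eqref{e:p}, $h^*=p^0\xi^*+O(N\omega^2\beta)$, with a constant independent of $A$. By \eqref{e:p} and \eqref{e:key}, $t\in[t_0,t_0+2\ve]$. So $L_{\mathbf R}\subset U$ if $A$ is large.

Let a linear form have oscillation at most $1$ on the convex hull, and let $\alpha_1,\alpha_3,\alpha_*$ be its coefficients at $v_1,v_3,h^*$ in one arm. As $(v_1',v_3')$ runs over its square, with the other parameters fixed, $(v_1^\circ,v_3^\circ)$ covers a disc of radius $\gg\tau$. So $v_3$ can be changed by $\gg\tau$ while all other coordinates of $U$ stay fixed, and $|\alpha_3|\tau\ll1$.

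Next fix a point of $\Xi$ with $\xi=\xi^0$ and move $R$ across its interval, of length $N_1\asymp N$. Then $v_1$ changes by $N_1\xi^0+O(\tau)$, $v_3$ changes by $O(\tau)$, and $h^*$ changes by
$$K'N_1(b_0-b)+O(\beta).$$
No other coordinate of $U$ changes. Taking $b=b_0$ and then $b=b_0+\omega^2\beta$, we obtain
$$|\alpha_1|\sigma\ll1+|\alpha_*|\beta,\qquad|\alpha_*|N\omega^2\beta\ll1+|\alpha_1|\sigma+|\alpha_*|\beta .$$
Since $N\omega^2\to\infty$, both left hand sides are $O(1)$. The remaining coordinates $m,\xi,b,t$ fill a large part of their box already on a single $L_{\mathbf R}$. So the form has oscillation $O(1)$ on $U$, and the convex hull is large.

As nodes take the convex hulls of the $L_{\mathbf R}$ over integer cubes of side $(4n)^i$, starting from a largest such cube in the range of $\mathbf R$. The children of a cube are its $2^n$ corner cubes of side $(4n)^{i-1}$, or its corners if $i=0$. For affine $g$, the quantity $\|g\|_{L_{\mathbf R}}$ is a norm of an affine function of $\mathbf R$. Its maximum on a cube is therefore attained at a corner, and it is at least half of that maximum on the corresponding corner cube. This gives (NP).

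By affine extrapolation, the hull over the starting cube is large in the whole hull, and children are large in their parents if $i\ge1$. For $i=0$, compare the parameters of one point of $U$ for $R$ and for $R+1$. By \eqref{e:id1} and \eqref{e:key}, $v'$ changes by $O(\tau)$ and $x'$ by $O(\beta)$, while $m,\xi,b,b'$ do not change. So each of two neighbouring bodies $L_{\mathbf R}$ lies in a bounded dilate of the other, as required.
\end{proof}

\subsection{End of the proof of Proposition~\ref{p:step}}

Take a leaf $L_{\mathbf R}$, that is, the box $\Xi$ in the final coordinates. Put $\omega'=\beta^{\kappa\Lambda}=\beta^{11}$. Since $\ve=o(\omega^2\beta)$, we may pass to a large sub-body which is a box with $\chi'=b-b'$ in place of $b$. Refine $\chi'$ to length $\tau\omega'$ and each $m$ to length $A'\sigma\omega'$, where $A'$ is a large constant. Now $b$ varies by $O(\tau\omega')$, and by \eqref{e:id3},
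$$F_1^\circ(\Theta v')=m/\gamma_2+O(1)\xi+O(1)b,\qquad F_2^\circ(\Theta v')=\xi=\varphi(v'),$$
with constant coefficients. Fix $\xi$ at the left endpoint of its interval. Then $F_1^\circ(\Theta v')$ can range over an interval of length $\asymp A'\tau\omega'$, independent of $b$, while $m$ stays in the middle half of its own interval. By \eqref{e:Fnew}, a part of this range gives a slab of size $r'$ and width $\omega'$ in a level set of $\varphi$. By (b), we may add $[0,\tau\beta^{10\Lambda}]e_2$ to the slab without leaving the ranges of $\xi$ and $m$. Restrict $\chi'$ to an interval of length exactly $\tau\omega'$.

We obtain a large sub-body $\Omega'$. Dividing it by $\tau$ gives \eqref{e:station} with $\beta^\Lambda$ in place of $\beta$, with slabs of size $r'/\tau\in[c_0,1]$, and with
$$x_*'=\beta^{1/8}/(4n),\qquad\beta^{1/8}/2\le\chi_*'\le2\beta^{1/8}.$$
So $\Omega'$ is a $\beta^\Lambda$-station. We have used $O(1)$ schemes, each of depth $O(\log1/\beta)$.

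On the final leaf the original coordinates $v$ and $x$ vary by $O(\omega^2)$, by \eqref{e:known}. The same holds for $z=t+Qb+O(\sigma)$, and hence for the original $\chi$. The original forms $\varphi=\psi_1m$ vary by $O(\beta^{11})$, and $b$ varies by $O(\omega^2\beta)$. Comparison with \eqref{e:station} gives (i).

To prove (ii), apply the word to $\lambda\in\Omega'$, reading from right to left. After the first move, $b\le2\beta$ does not change, and $v_2\gg\tau$ throughout. An arm is affected by $b$ only through the moves at $x$, which add $v_2+b$. These form $O(\log1/\beta)$ runs of consecutive moves. Omitting the term $b$ in one run reduces the weights of the arm by a factor of at most $1+O(\beta/\tau)$. Omitting it in all runs leaves weights which are at most the sums in (ii). Since $(\beta/\tau)\log(1/\beta)=o(\beta^{1/9})$, this proves (ii).\qed

\section{Proof of Theorems \ref{t:main} and \ref{t:pair}}\label{s:proof}

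Start from a $\beta_0$-station with $\beta_0$ small and apply Proposition~\ref{p:step} repeatedly. Schemes are invariant under invertible linear maps. So the bodies $M_0\cdots M_{s-1}\Omega_s$ obtained in this way satisfy the hypotheses of Proposition~\ref{p:measure}.

Let $\lambda$ be in the limit set $\mathcal L$. Then $\lambda=M_0\cdots M_{s-1}\lambda^{(s)}$ with $\lambda^{(s)}\in\Omega_s$. The vectors $\lambda^{(s)}$ are positive, because $M_s$ contains the moves at all the $x_j$. By Proposition~\ref{p:step}(ii), Lemma~\ref{l:nonerg} applies with $\delta_s=\beta_s^{1/9}$. Hence $\cT_\lambda$ is minimal and has $n$ disjoint invariant sets of positive measure.

By Proposition~\ref{p:measure}, $\mathcal L$ is not covered by countably many linear hyperplanes. Choose $\lambda^0\in\mathcal L$ with rationally independent coordinates, and take $\pi$ and $A$ from Lemma~\ref{l:standard}. A body of sufficiently high rank containing $\lambda^0$ lies in the neighbourhood given by that lemma. For each $\lambda\in\mathcal L$ in this body, the return map $\cT_{\pi,A\lambda}$ is minimal and has $n$ disjoint invariant sets of positive measure. Neither property changes when the lengths are rescaled. It remains to apply Proposition~\ref{p:measure} to the images under $A$ of this body and its descendants, and to extend $\vf$ to $[1,2]$, linearly across the gaps of $\supp\nu$ and as a constant beyond its convex hull.\qed

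\section{Final remarks}\label{s:final}

\subsection{Non-divergence}
By Masur's criterion \cite{Ma92}, a translation surface whose vertical foliation is minimal and not uniquely ergodic has a divergent Teichm\"uller geodesic. This applies to every suspension of every exchange in Theorem~\ref{t:main}. So the quantitative non-divergence estimates of \cite{KM,KLW} have no counterpart for interval exchanges under the same hypotheses on the measure.

\subsection{Smooth curves}
Our measures are concentrated on Cantor sets, and the proof makes essential use of the freedom to resolve different coordinates at different times. It does not decide whether almost every point of an analytic curve not contained in a hyperplane is uniquely ergodic. Theorem~\ref{t:pair} shows that this cannot be deduced from the Federer, good and non-planar properties alone.

\subsection{The number of intervals}
The constants in the proof are effective, but we have not tried to make $n$ small. It would be interesting to find the least $d$ for which Problem~1 has a negative answer, and to know whether the answer is negative for every permutation of sufficiently large genus.

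{\footnotesize
\begin{thebibliography}{99}
\bibitem{Bi} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.
\bibitem{BD} C. Bonatti and L. D\'\i az, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996), 357--396.
\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. 153 (2012), 319--339.
\bibitem{Ca} J. W. S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.
\bibitem{CM} J. Chaika and H. Masur, \emph{The set of non-uniquely ergodic $d$-IETs has Hausdorff codimension $1/2$}, Invent. Math. 222 (2020), 749--832.
\bibitem{GF} I. Gottlieb Fenves, \emph{The Hausdorff dimension of nonergodic directions is $1/2$ on almost every translation surface}, arXiv:2612.25047.
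\bibitem{HW} W. P. Hooper and B. Weiss, \emph{The rel leaf and real-rel ray of the Arnoux--Yoccoz surface in genus $3$}, arXiv:1506.06773.
\bibitem{Ke} M. Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. 26 (1977), 188--196.
\bibitem{KMS} S. Kerckhoff, H. Masur and J. Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. 124 (1986), 293--311.
\bibitem{KN} H. Keynes and D. Newton, \emph{A ``minimal'', non-uniquely ergodic interval exchange transformation}, Math. Z. 148 (1976), 101--105.
\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. 10 (2004), 479--523.
\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998), 339--360.
\bibitem{KTV} S. Kristensen, R. Thorn and S. Velani, \emph{Diophantine approximation and badly approximable sets}, Adv. Math. 203 (2006), 132--169.
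\bibitem{Ma82} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982), 169--200.
\bibitem{Ma92} H. Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. 66 (1992), 387--442.
\bibitem{MS} H. Masur and J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991), 455--543.
\bibitem{MW} Y. Minsky and B. Weiss, \emph{Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 245--284.
\bibitem{Pe} R. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. 310 (1988), 179--197.
\bibitem{Ru} R. R\"uhr, \emph{A convexity criterion for unique ergodicity of interval exchange transformations}, arXiv:1911.05547.
\bibitem{Ve82} W. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.
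\bibitem{Ve99} W. Veech, \emph{Measures supported on the set of uniquely ergodic directions of an arbitrary holomorphic $1$-form}, Ergodic Theory Dynam. Systems 19 (1999), 1093--1109.
\bibitem{We} B. Weiss, \emph{Dynamics on parameter spaces: submanifold and fractal subset questions}, in: Rigidity in dynamics and geometry (Cambridge, 2000), Springer, 2002, 425--440.
\end{thebibliography}
}

\end{document}
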